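\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Dirlim}{\varinjlim}
\DeclareMathOperator{\GL}{GL}
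\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Banach algebra bundles over infinite-dimensional spaces]
{Sections of Banach algebra bundles over infinite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{general linear group of a Banach algebra, spectral sequence, Bott-stable, $K$-stable, property C, cohomological dimension}
\subjclass[2020]{46L80, 46L85, 46M20, 54F45, 55M10, 55P62}

\begin{abstract}
Let $A$ be the section algebra of an upper semicontinuous bundle of Banach algebras over a compact Hausdorff space $X$. We extend the Farjoun--Schochet spectral sequence for $\pi_*(\GL A)$ to such bundles and show that its rational form converges as soon as $X$ has finite rational cohomological dimension. Bott-stability and $K$-stability pass from the fibres to $A$ whenever $X$ has Haver's property C, and they fail to do so, for some bundle, over every strongly infinite-dimensional $X$. For rational Bott-stability we determine exactly which base spaces are allowed.
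\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Hausdorff space and let $A$ be the algebra of sections of a bundle of real or complex Banach algebras $A_x$ over $X$. We ask only that the bundle be upper semicontinuous (Definition \ref{D:bundle}). Locally trivial bundles with any structure group qualify, and so does every $C(X)$-algebra in the sense of $C^*$-theory.

The problem is to recover the homotopy groups of the general linear group $\GL A$ from those of the groups $\GL A_x$. For $K\subset X$ closed, let $A_K$ be the restriction of $A$ to $K$. Let $\upi_q(A)$ and $\uK_q(A)$ be the sheaves generated by
\[
U\longmapsto \pi_q(\GL A_{\overline U})\qquad\text{and}\qquad U\longmapsto K_q(A_{\overline U}).
\]
Their stalks are $\pi_q(\GL A_x)$ and the topological $K$-groups $K_q(A_x)$. Throughout, $\PP$ is a subring of $\QQ$ and cohomology is sheaf cohomology. We write $\dim X$ for covering dimension, and $\dim_\QQ X\le n$ means that $H^p(X;-)$ vanishes on all sheaves of $\QQ$-vector spaces for $p>n$. Section \ref{S:ss} contains the proof of our first theorem.

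\begin{bigthm}\label{T:A}
Let $A$ be a bundle of Banach algebras over a compact Hausdorff space $X$. Assume that
\[
\textup{(i)}\ \ \dim X\le n,\qquad\text{or}\qquad \textup{(ii)}\ \ \PP=\QQ\ \text{ and }\ \dim_\QQ X\le n .
\]
In each case the following hold.
\begin{enumerate}
\item There is a spectral sequence, concentrated in the range $0\le p\le q$, $q\ge1$, with
\[
E^2_{-p,q}\cong H^p(X;\upi_q(A)\otimes\PP),\qquad d^r\colon E^r_{-p,q}\to E^r_{-p-r,q+r-1},
\]
which converges to $\pi_{q-p}(\GL A)\otimes\PP$ for $q-p\ge1$.
\item $d^r=0$ for $r>n$.
\item The spectral sequence is natural for morphisms of bundles, including those that change the base space.
\item The same statements hold with $\uK_{q+1}(A)$ and $K_{q-p+1}(A)$ in place of $\upi_q(A)$ and $\pi_{q-p}(\GL A)$.
\end{enumerate}
\end{bigthm}

Farjoun and Schochet \cite[Theorems A and B]{FS} constructed these spectral sequences for $X$ metrizable of finite covering dimension and for locally trivial bundles satisfying a CW condition which they call standard. Spectral sequences of this kind originate with Federer \cite{Fed}. Once $\GL A_K$ is known to be a sheaf in $K$, case (i) is an instance of the descent spectral sequence of Brown--Gersten \cite{BG} and Lurie \cite{HTT}. Case (ii) goes further, because a space with $\dim_\QQ X=1$ can have infinite covering dimension.

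The main use of the spectral sequence in \cite{FS} is to show that fibrewise equivalences are equivalences. We prove this for base spaces whose cohomological dimension may be infinite too.

Following Haver \cite{Hav} and Addis--Gresham \cite{AG}, one calls $X$ a \emph{$C$-space} if for every sequence $\cU_1,\cU_2,\dots$ of open covers there are families $\cV_n$ of pairwise disjoint open sets such that each member of $\cV_n$ lies in a member of $\cU_n$ and $\bigcup_n\cV_n$ covers $X$. Finite-dimensional compact spaces are $C$-spaces. So is every compact metric space that is a countable union of finite-dimensional subspaces, and so is Pol's compactum \cite{Pol}, which is not such a union; see \cite{Eng}.

We also need a cohomological form of this property. A finite open cover $\cU=(U_i)$ determines an exact sequence of sheaves
\begin{equation}\label{E:ext}
0\to\cN(\cU)\longrightarrow\bigoplus_i\QQ_{U_i}\overset{\mathrm{sum}}{\longrightarrow}\QQ_X\to0,
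\end{equation}
where $\QQ_U$ is the constant sheaf on $U$ extended by zero. Let $e(\cU)\in H^1(X;\cN(\cU))$ be its extension class.

\begin{Def}
A compact Hausdorff space $X$ is a \emph{rational $C$-space} if for every sequence $\cU_1,\cU_2,\dots$ of finite open covers there is an $N$ with
\[
e(\cU_1)\cup\dots\cup e(\cU_N)=0\quad\text{in}\quad H^N\big(X;\cN(\cU_1)\otimes\dots\otimes\cN(\cU_N)\big).
\]
\end{Def}

This class contains all compact $C$-spaces and all compact spaces with $\dim_\QQ X<\infty$ (Lemma \ref{L:classes}). The next result is proved in Section \ref{S:comp}.

\begin{bigthm}\label{T:B}
Let $\alpha\colon A\to B$ be a morphism of bundles of Banach algebras over a compact Hausdorff space $X$.
\begin{enumerate}
\item If $X$ is a $C$-space and each $\GL A_x\to\GL B_x$ is a weak equivalence, then so is $\GL A\to\GL B$.
\item Let $X$ be a $C$-space, or let $\PP=\QQ$ and $X$ be a rational $C$-space. If each $\alpha_x$ induces isomorphisms on $\pi_j(\GL-)\otimes\PP$ for all $j\ge1$, then so does $\alpha$. The same holds for $K_*(-)\otimes\PP$.
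\end{enumerate}
\end{bigthm}

We turn to stabilization. In the terminology of \cite{FS}, a Banach algebra $B$ is \emph{Bott-stable} if
\[
\pi_j(\GL B)\longrightarrow \Dirlim_m\pi_j(\GL M_m(B))=K_{j+1}(B)
\]
is bijective for all $j\ge1$, and \emph{rationally Bott-stable} if this holds after tensoring with $\QQ$. It is \emph{$K$-stable}, in the sense of Thomsen \cite{Tho}, if all the maps $\GL M_m(B)\to\GL M_{m+1}(B)$ are weak equivalences.

A compact space is \emph{strongly infinite-dimensional} if it contains a sequence of pairs of disjoint closed sets such that, however one chooses a closed partition between the sets of each pair, the partitions have a common point. The Hilbert cube is an example.

\begin{bigthm}\label{T:C}
Let $X$ be a compact Hausdorff space.
\begin{enumerate}
\item If $X$ is a $C$-space, then every bundle over $X$ with Bott-stable fibres has a Bott-stable section algebra. The same holds for $K$-stability.
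\item If $X$ is strongly infinite-dimensional, then some continuous-trace $C^*$-algebra with spectrum $X$ is not Bott-stable, although each of its fibres is the $K$-stable algebra $\KK$ of compact operators on $\ell^2$.
\end{enumerate}
\end{bigthm}

We do not decide the integral question for compact spaces that are neither $C$-spaces nor strongly infinite-dimensional. Rationally the answer is complete.

\begin{bigthm}\label{T:D}
For a compact Hausdorff space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is a rational $C$-space.
\item Every morphism of bundles over $X$ that induces isomorphisms on the groups $\pi_j(\GL-)\otimes\QQ$, $j\ge1$, of the fibres does so for the section algebras.
\item Every bundle over $X$ with rationally Bott-stable fibres has a rationally Bott-stable section algebra.
\item Every unital continuous field of $C^*$-algebras over $X$ with fibres of the form $C(Y_x)\otimes M_{3^\infty}$ is rationally Bott-stable.
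\end{enumerate}
\end{bigthm}

Theorems \ref{T:C} and \ref{T:D} are established in Sections \ref{S:stab} and \ref{S:fail}. They extend \cite[Theorem C]{FS}. The closest later results are those of Seth and Vaidyanathan \cite{SV1,SV2}, who showed that $K$-stability and rational $K$-stability pass from the fibres to a continuous $C(X)$-algebra when $X$ is compact, metrizable and of finite covering dimension. Both of their theorems are special cases of Theorem \ref{T:B}, applied to $M_m(A)\to M_{m+1}(A)$.

Badly behaved fields over particular infinite-dimensional spaces are well known. Dixmier and Douady \cite{DD} found nontrivial fields of infinite-dimensional Hilbert spaces. Hirshberg, R\o rdam and Winter \cite[Example 4.7]{HRW} found a field of UHF algebras over $\prod S^2$ that does not absorb its fibre, and Dadarlat \cite{Dad} found nontrivial fields with fibre $\mathcal O_2$ over the Hilbert cube. Recently Ravnanger, R\o rdam and Toyota \cite{RRT} used a fixed point theorem to obstruct homotopies between unit sections of a Hilbert field over a state space. Our examples use ideas from \cite{DD,HRW} and Villadsen's Chern class technique \cite{Vil}. The new point is that they exist over \emph{every} space in the stated class.

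In infinite dimensions the integral and rational theories really differ.

\begin{Cor}
There is a compact metric space $X$ over which Bott-stability does not always pass from fibres to sections, while rational Bott-stability always does. For every bundle $A$ over this space and every $t\ge1$ there is an exact sequence
\[
0\to H^1(X;\upi_{t+1}(A)\otimes\QQ)\to\pi_t(\GL A)\otimes\QQ\to H^0(X;\upi_t(A)\otimes\QQ)\to0 .
\]
\end{Cor}

Indeed, Dranishnikov and West \cite[Lemma 6]{DW} give a strongly infinite-dimensional compact metric space of cohomological dimension $1$ over $\ZZ[1/p]$. It has $\dim_\QQ X\le1$, so Theorems \ref{T:A}, \ref{T:C} and \ref{T:D} apply.

The positive results are obtained in three steps. We first show that $K\mapsto\GL A_K$ is a sheaf in the homotopical sense. We then use Quillen's Lie model to convert its rational homotopy into a sheaf of chain complexes. Finally, we replace induction on dimension by an induction along a sequence of covers. For sheaves of spaces this last step adapts the method of Uspenskij's selection theorem \cite{Usp}. For the relation between cohomological dimension and stalks of sheaves of complexes, compare Scholze \cite[Lecture VII]{Sch} and Land--Volpe \cite{LV}.

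\section{Bundles without Local Triviality}

For a Banach algebra $B$, unital or not, put $a\circ b=a+b+ab$ and let $\GL B$ be the group of invertible elements for this operation. The map $b\mapsto1+b$ identifies it with the group of invertible elements of the unitization that have scalar part $1$, and with the usual general linear group if $B$ is unital. It does not change when a complex algebra is regarded as a real one.

\begin{Def}\label{D:bundle}
A \emph{bundle of Banach algebras} over $X$ is a family of Banach algebras $(A_x)_{x\in X}$ with a subalgebra $A\subset\prod_xA_x$, its \emph{section algebra}, such that
\begin{enumerate}
\item each evaluation $A\to A_x$ is onto;
\item $x\mapsto\|a(x)\|$ is upper semicontinuous for each $a\in A$;
\item $A$ is a $C(X,\RR)$-module and is complete in the supremum norm.
\end{enumerate}
If $A'$ is a bundle over $X'$, a \emph{morphism} $A\to A'$ over a map $f\colon X'\to X$ is a bounded homomorphism $\alpha$ with $\alpha(\varphi a)=(\varphi\circ f)\alpha(a)$ for $\varphi\in C(X,\RR)$. A morphism \emph{over $X$} is one with $f=\mathrm{id}_X$.
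\end{Def}

To put a locally trivial bundle in this form, cover $X$ by finitely many closed trivializing sets and give $A_x$ the maximum of the norms supplied by the charts containing $x$. If $A$ is a bundle, so is $M_m(A)$, with the fibre norms $\sum_{i,j}\|a_{ij}(x)\|$.

Let $A_K$ be the algebra of restrictions of sections to the closed set $K$, with the supremum norm $\|\cdot\|_K$. If $\|a\|_K<c$, there is a function $\varphi\colon X\to[0,1]$ equal to $1$ on $K$ and supported in the open set where $\|a(x)\|<c$. Then $\|\varphi a\|\le c$. Hence $\|\cdot\|_K$ is the quotient norm and $A_K$ is a Banach algebra. The same cutoff shows that a section $a$ vanishing on $K$ is a limit of sections $(1-\varphi)a$ with $\varphi|_K=1$. So a morphism over $f$ induces maps $A_K\to A'_{f^{-1}K}$.

\begin{Pro}\label{P:GL}
Let $A$ be a bundle over $X$ and let $K,L\subset X$ be closed.
\begin{enumerate}
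\item The set $\{(a,x):a(x)\in\GL A_x\}$ is open in $A\times X$. If $a(x)\in\GL A_x$ for all $x\in K$, then $a|_K\in\GL A_K$.
\item The following square is a homotopy pullback:
\[
\begin{CD}
\GL A_{K\cup L}@>>>\GL A_K\\ @VVV @VVV\\ \GL A_L@>>>\GL A_{K\cap L}.
\end{CD}
\]
\item $\Dirlim_M\pi_j(\GL A_M)\cong\pi_j(\GL A_K)$ for $j\ge0$, where $M$ runs over the closed neighbourhoods of $K$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Suppose that $b\in A$ and $b(x_0)$ is the inverse of $a_0(x_0)$. By semicontinuity, $(a\circ b)(x)$ and $(b\circ a)(x)$ have norm less than $1/2$ for $(a,x)$ near $(a_0,x_0)$, so $a(x)\in\GL A_x$ there. Now let $a$ be invertible at each point of $K$. Cover $K$ by finitely many such neighbourhoods, with corresponding sections $b_i$, and take a subordinate partition of unity $(\varphi_i)$. For $b=\sum\varphi_ib_i$ we have $a\circ b=\sum\varphi_i(a\circ b_i)$ on $K$. Thus $\|a\circ b\|_K\le1/2$, and likewise $\|b\circ a\|_K\le1/2$. So $a|_K$ is invertible.

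(2) Let $a,b\in A$ agree on $K\cap L$. The set of $x\in K$ with $\|a(x)-b(x)\|\ge\varepsilon$ is compact and misses $L$. Choose $\varphi_\varepsilon\colon X\to[0,1]$ equal to $1$ on this set and to $0$ on $L$. As $\varepsilon\to0$, the sections $b+\varphi_\varepsilon(a-b)$ converge in $A_{K\cup L}$ to a section equal to $a$ on $K$ and to $b$ on $L$. Hence $A_{K\cup L}=A_K\times_{A_{K\cap L}}A_L$, and the square is a pullback.

By the Bartle--Graves theorem, a surjection of Banach spaces has a continuous right inverse preserving $0$. So a surjection of Banach algebras induces on $\GL$ a principal bundle over an open and closed subgroup, and in particular a Serre fibration. This proves (2).

(3) Let $\rho\colon A_K\to A$ be such a right inverse. If $g\colon S^j\to\GL A_K$ is a based map, then by (1) and compactness $\rho g$ takes values in $\GL A_M$ after restriction to some $M$. This gives surjectivity.

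Suppose that a based map $S^j\to\GL A_M$ extends, after restriction to $K$, to a map $h\colon D^{j+1}\to\GL A_K$. Lift the given map to $g\colon S^j\to A$ and put
\[
\tilde h(tz)=\rho h(tz)+t\big(g(z)-\rho h(z)\big)\qquad(z\in S^j,\ 0\le t\le1).
\]
This extends $g$ and lifts $h$. By (1) it is a null-homotopy over a smaller neighbourhood of $K$. This gives injectivity.
\end{proof}

\section{Sheaves and Localization}

We work with three $\infty$-categories: spaces, groups (that is, group objects in spaces), and the $\infty$-category $\cD$ of non-negatively graded rational chain complexes. In each of them filtered colimits commute with finite limits. A limit in $\cD$ is the connective cover of the limit formed in unbounded complexes.

\begin{Def}[{\cite[Definition 7.3.4.1]{HTT}}]
A \emph{sheaf} of spaces, groups or complexes on $X$ is a contravariant functor $F$ from closed subsets of $X$ to the corresponding $\infty$-category such that
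\begin{enumerate}
\item $F(\emptyset)$ is terminal;
\item $F(K\cup L)$ is the homotopy pullback of $F(K)\to F(K\cap L)\leftarrow F(L)$;
\item $F(K)$ is the homotopy colimit of $F(M)$ over the closed neighbourhoods $M$ of $K$.
\end{enumerate}
Its \emph{stalk} at $x$ is $F_x=F(\{x\})$.
\end{Def}

By \cite[Theorem 7.3.4.9]{HTT}, sheaves of spaces in this sense form the usual $\infty$-topos $\Shv(X)$ of sheaves on open sets, with the same stalks and global sections. Finite limits and filtered colimits of sheaves are computed on each closed set separately. Proposition \ref{P:GL} therefore provides two sheaves of groups,
\[
G_A(K)=\GL A_K,\qquad G_A^\infty(K)=\operatorname*{hocolim}_m\GL M_m(A_K),
\]
with homotopy sheaves $\upi_q(A)$ and $\uK_{q+1}(A)$.

Two formal consequences of the definition will be used. First, let $\cW=(W_i)_{i\in I}$ be a finite closed cover of $X$ and put $W_\tau=\bigcap_{i\in\tau}W_i$. Induction on $|I|$ gives
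\begin{equation}\label{E:descent}
F(X)\simeq\holim_{\emptyset\ne\tau\subset I}F(W_\tau).
\end{equation}
For complexes this says that $F(X)$ is the connective cover of the total \v Cech complex $\check C(\cW;F)$.

Second, a sheaf of spaces or complexes, or a map of such, can be represented by ordinary functors to Kan complexes or to chain complexes (\cite[Proposition 4.2.4.4]{HTT}, \cite[Proposition 1.3.4.25]{HA}). Replace $F(K)$ by the ordinary colimit of the $F(M)$ over the closed neighbourhoods $M$ of $K$, and then replace $F(\emptyset)$ by a point or by $0$. The result is equivalent to $F$, and it satisfies
\begin{equation}\label{E:strict}
F_x=\Dirlim_M F(K\cap M)\qquad(x\in K)
\end{equation}
as an ordinary colimit over the closed neighbourhoods $M$ of $x$. We call an ordinary functor \emph{strict} if it satisfies \eqref{E:strict} and $F(\emptyset)$ is a point or $0$.

\begin{Pro}\label{P:loc}
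To each sheaf of groups $G$ one can attach, naturally in $G$ and $X$, a sheaf of groups $G_\PP$ and a sheaf of complexes $\lambda G$ with natural isomorphisms
\[
\pi_jG_\PP(K)\cong\pi_{j+1}G(K)\otimes\PP,\qquad H_j\lambda G(K)\cong\pi_{j+1}G(K)\otimes\QQ\qquad(j\ge0).
\]
\end{Pro}

\begin{proof}
Write $\PP$ as the colimit of a sequence of maps $\ZZ\to\ZZ$, given by integers $m_1,m_2,\dots$. Let $G_\PP$ be the colimit of $\Omega G\to\Omega G\to\cdots$, where the arrows are precomposition with based self-maps of $S^1$ of degrees $m_1,m_2,\dots$. This is a sheaf with the required homotopy groups.

Quillen's theorem \cite[Theorem I]{Qui} (see \cite{Heu} for its $\infty$-categorical form) identifies simply connected pointed rational spaces with differential graded Lie algebras over $\QQ$ concentrated in positive degrees, in such a way that $\pi_{j+1}$ corresponds naturally to $H_j$. Define a functor $\lambda$ from groups to $\cD$ in four steps: take the simply connected cover of the classifying space, rationalize, apply Quillen's equivalence, and pass to the underlying complex shifted down by one. Then $H_j\lambda(-)\cong\pi_{j+1}(-)\otimes\QQ$, and this formula shows that $\lambda$ preserves filtered colimits and the terminal object.

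It also preserves pullbacks. The first and last steps are right adjoints and the third is an equivalence. A pullback of simply connected pointed spaces is the simply connected cover of the ordinary homotopy pullback, and rationalization preserves this by the Mayer--Vietoris sequence of homotopy groups. Hence $K\mapsto\lambda(G(K))$ is a sheaf.
\end{proof}

\section{Sequences of Covers}

\begin{Lem}\label{L:classes}
If $X$ is a $C$-space, or if $\dim_\QQ X<\infty$, then $X$ is a rational $C$-space.
\end{Lem}

\begin{proof}
In the second case take $N>\dim_\QQ X$. In the first case let $O_n$ be the union of the members of $\cV_n$. Since they are disjoint and each lies in a member of $\cU_n$, the sequence \eqref{E:ext} for $\cU_n$ splits over $O_n$. So $e(\cU_n)$ comes from cohomology with supports in $X\setminus O_n$. By compactness $O_1,\dots,O_N$ cover $X$ for some $N$, and the product of the first $N$ classes then vanishes.
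\end{proof}

Consider finite open covers $\cU_n=(U_i)_{i\in I_n}$ with disjoint index sets. A \emph{simplex} is a nonempty finite subset $\sigma\subset\bigsqcup_n I_n$ with at most one element in each $I_n$. Its vertices are ordered by $n$, and $d_j\sigma$ is its $j$-th face. Put
\[
U_\sigma=\bigcap_{i\in\sigma}U_i,\qquad K_\sigma=\bigcap_{i\in\sigma}\overline{U_i},\qquad U_\emptyset=K_\emptyset=X.
\]

\begin{Lem}\label{L:join}
Let $F$ be a strict functor and let $1\le N\le\infty$.
\begin{enumerate}
\item Suppose that $F$ takes values in Kan complexes and each $F_x$ is $(N-2)$-connected. Then there are $N$ finite open covers $\cU_1,\cU_2,\dots$ and, for each simplex $\sigma$ with $K_\sigma\neq\emptyset$, a simplex $s_\sigma$ of $F(K_\sigma)$ of the same dimension, such that
\[
d_js_\sigma=s_{d_j\sigma}|_{K_\sigma}\qquad(\dim\sigma>0).
\]
\item Suppose that $F$ takes values in chain complexes and that $H_jF_x=0$ for $k\le j<k+N$ and all $x$. Let $s_\emptyset\in F(X)$ be a $k$-cycle. Then there are $N$ finite open covers and, for each simplex $\sigma$ with $K_\sigma\ne\emptyset$, a chain $s_\sigma\in F(K_\sigma)$ of degree $k+1+\dim\sigma$, such that
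\[
ds_\sigma=\sum_j(-1)^js_{d_j\sigma}|_{K_\sigma}.
\]
\end{enumerate}
\end{Lem}

Here $(-1)$-connected means nonempty, and in (2) the face of a vertex is $\emptyset$.

\begin{proof}
Let $n\le N$ be finite, and suppose that $\cU_1,\dots,\cU_{n-1}$ and their $s_\sigma$ have been chosen. Fix $x\in X$. The simplices with $x\in K_\sigma$ form a finite complex $J(x)$ of dimension at most $n-2$. Form the cone on $J(x)$ with a new last vertex $v$.

In case (1), the $s_\sigma$ define a map $J(x)\to F_x$. It extends over the cone because $F_x$ is an $(n-2)$-connected Kan complex. In case (2), we choose chains of $F_x$ for the new simplices in order of dimension. For a new $p$-simplex the prescribed boundary is a cycle of degree $k+p$, and it bounds because $p\le n-1<N$.

In both cases we obtain elements $s_{\sigma\cup v}$ of $F_x$, for $\sigma\in J(x)$ and for $\sigma=\emptyset$, which satisfy the required identities in $F_x$. There are finitely many elements and finitely many identities. By \eqref{E:strict} there is a closed neighbourhood $M_x$ of $x$ such that the elements lift to $F(M_x)$ and the identities for $\sigma\cup v$ hold in $F(K_\sigma\cap M_x)$. Shrink $M_x$ so that it misses every $K_\sigma$ that does not contain $x$.

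Let $\cU_n$ consist of finitely many interiors of sets $M_x$ that cover $X$. Restricting the lifted elements completes the inductive step.
\end{proof}

\begin{Thm}\label{T:spaces}
Let $F$ be a sheaf of spaces on $X$.
\begin{enumerate}
\item If $X$ is a $C$-space and all stalks are contractible, then $F(X)$ is contractible.
\item If $\dim X\le n$ and all stalks are $(n+t)$-connected, where $t\ge-1$, then $F(X)$ is $t$-connected.
\end{enumerate}
\end{Thm}

Part (2) is due to Lurie \cite[Theorem 7.2.3.6]{HTT}. One argument gives both parts.

\begin{proof}
We first show that $F(X)$ is nonempty. Take a strict model and apply Lemma \ref{L:join}(1), with $N=\infty$ in (1) and $N=n+1$ in (2). There is a finite open cover $\cV=\bigsqcup_m\cV_m$ such that the members of $\cV_m$ are disjoint and each $V\in\cV_m$ lies in some $U_{\phi(V)}$ with $\phi(V)\in I_m$. In (1) this follows from property C and compactness. In (2) it follows from the standard fact that every finite open cover has a refinement which is a union of $n+1$ disjoint families.

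Shrink $\cV$ to a closed cover $(W_V)_{V\in\cV}$, and order $\cV$ compatibly with $m$. If $\tau\subset\cV$ and $W_\tau\ne\emptyset$, then $\tau$ has at most one element in each $\cV_m$. So $\phi(\tau)$ is a simplex of the same dimension and $W_\tau\subset K_{\phi(\tau)}$. The restrictions of the $s_{\phi(\tau)}$ thus form a map of diagrams $\Delta^\tau\to F(W_\tau)$; where $W_\tau=\emptyset$ the target is a point. Each $\Delta^\tau$ is contractible, so we obtain a point of the homotopy limit \eqref{E:descent}.

Now let $g\colon S^j\to F(X)$ be given, with $j\le t$ in case (2). The homotopy fibres of
\[
\operatorname{Map}(D^{j+1},F(K))\longrightarrow\operatorname{Map}(S^j,F(K))
\]
over $g|_K$ form a sheaf with stalks $\Omega^{j+1}F_x$. These are contractible in case (1) and $(n-1)$-connected in case (2). By the first part this sheaf has a global section, so $g$ is null-homotopic.
\end{proof}

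For the rational version we describe the product of the classes $e(\cU_n)$ by complexes. Let $\cC(\cU)$ be the complex $\bigoplus_i\QQ_{U_i}\to\QQ_X$, with $\QQ_X$ in degree $0$. It is quasi-isomorphic to $\cN(\cU)[1]$, and the inclusion $\QQ_X\to\cC(\cU)$ represents $e(\cU)$ up to sign. Since tensor products over $\QQ$ are exact, $e(\cU_1)\cup\dots\cup e(\cU_N)$ corresponds, up to sign, to the hypercohomology class
\begin{equation}\label{E:eN}
e_N\in\mathbb H^0\big(X;\cC(\cU_1)\otimes\dots\otimes\cC(\cU_N)\big)
\end{equation}
of the section $1\otimes\dots\otimes1$.

\begin{Thm}\label{T:complexes}
\begin{enumerate}
\item Let $X$ be a rational $C$-space. If a map $F\to F'$ of sheaves of complexes is a quasi-isomorphism on all stalks, then $F(X)\to F'(X)$ is a quasi-isomorphism.
\item Let $\dim_\QQ X\le n$. If $F$ is a sheaf of complexes with $H_jF_x=0$ for $k\le j\le k+n$ and all $x$, then $H_kF(X)=0$.
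\end{enumerate}
\end{Thm}

\begin{proof}
Take strict models. Let $\Phi$ be the mapping cone of $F\to F'$ in case (1), and let $\Phi=F$ in case (2). Then $\Phi$ is strict. Moreover, for every finite closed cover $\cW$ the map
\begin{equation}\label{E:inj}
H_k\Phi(X)\longrightarrow H_k\check C(\cW;\Phi)
\end{equation}
is injective. Indeed, for a sheaf this map is bijective in degrees $\ge0$ by \eqref{E:descent}, and its source vanishes in negative degrees. The statement for a mapping cone follows by the four lemma.

Let $s_\emptyset\in\Phi(X)$ be a $k$-cycle. We must show that it bounds. Apply Lemma \ref{L:join}(2), with infinitely many covers in case (1) and $n+1$ covers in case (2). In both cases the hypothesis on $X$ gives a finite $N$ with $e_N=0$. Keep only the first $N$ covers.

For a nonempty open set $V$, let $P(V)$ be the augmented rational chain complex of the simplicial complex $\{\sigma:V\subset U_\sigma\}$, graded so that the empty simplex $[\emptyset]$ has degree $0$. Put $P(\emptyset)=0$. Then $P$ is a bounded complex of presheaves. Its sheafification is $\cC(\cU_1)\otimes\dots\otimes\cC(\cU_N)$, and $[\emptyset]$ corresponds to $1\otimes\dots\otimes1$.

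On a compact Hausdorff space, the \v Cech cohomology of a presheaf is the cohomology of its sheafification \cite[II.5.10]{God}. Filtering by degree, the same holds for bounded complexes. So $e_N=0$ means that $[\emptyset]$ is a boundary in $\check C(\cV;P)$ for some finite open cover $\cV=(V_i)$.

Let $\cW=(W_i)$ be a closed cover with $W_i\subset V_i$. The rule $\sigma\mapsto s_\sigma|_{W_\tau}$ defines maps $P(V_\tau)\to\Phi(W_\tau)$ of degree $k$ that commute with differentials and restrictions. They give a map $\check C(\cV;P)\to\check C(\cW;\Phi)$ carrying $[\emptyset]$ to the image of $s_\emptyset$. That image is therefore a boundary, and $s_\emptyset$ bounds because \eqref{E:inj} is injective.
\end{proof}

\section{The Spectral Sequence for Compact Hausdorff Spaces}\label{S:ss}

Let $G$ be any sheaf of groups on $X$, with homotopy sheaves $\upi_q$. We construct a spectral sequence for $\pi_*G(X)\otimes\PP$. Theorem \ref{T:A} is then obtained by taking $G=G_A$ and, for part (4), $G=G^\infty_A$.

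We begin by replacing $G$ with a connected group object $\Phi$ of $\Shv(X)$. In case (i), let $\Phi$ be the fibre of $G\to\tau_{\le0}G$ and put $R=\ZZ$.

In case (ii), put $R=\QQ$. By the Dold--Kan correspondence and \cite[Corollary 5.5.9.3]{HTT}, $\cD$ is the $\infty$-category of finite-product-preserving contravariant functors from finite-dimensional $\QQ$-vector spaces to spaces. So sheaves of complexes are the same as $\QQ$-vector space objects in $\Shv(X)$. The bar construction, truncation, and passage to fibres preserve finite products, and hence preserve such objects. Let $\Phi=B(\lambda G)$ be the bar construction in $\Shv(X)$, so that $\Omega\Phi\simeq\lambda G$.

In both cases $\Phi$ has homotopy sheaves $\upi_q\otimes R$ for $q\ge1$, and
\[
\pi_t\Phi(X)\cong\pi_tG(X)\otimes R\qquad(t\ge1).
\]

Put $T_q=(\tau_{\le q}\Phi)(X)$, a point for $q\le0$. The fibre of $\tau_{\le q}\Phi\to\tau_{\le q-1}\Phi$ is the Eilenberg--Mac Lane object $K(\upi_q\otimes R,q)$, and $\pi_t$ of its space of sections is $H^{q-t}(X;\upi_q\otimes R)$ \cite[\S7.2.2]{HTT}. We obtain exact sequences of groups
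\[
\cdots\to\pi_{t+1}T_{q-1}\overset{\partial}{\to}H^{q-t}(X;\upi_q\otimes R)\overset{i}{\to}\pi_tT_q\to\pi_tT_{q-1}\to\cdots
\]
ending at $\pi_0T_{q-1}$. For $q\ge1$, $t=q-p\ge0$ and $r\ge2$, let $E^r_{-p,q}=Z^r/B^r$, where
\[
Z^r=i^{-1}\operatorname{im}\big(\pi_tT_{q+r-2}\to\pi_tT_q\big),\qquad
B^r=\partial\ker\big(\pi_{t+1}T_{q-1}\to\pi_{t+1}T_{q-r+1}\big),
\]
except that for $t=0$ we take $Z^r$ to be the whole cohomology group. For $t\ge1$ the differential $d^r$ is given by lifting to $\pi_tT_{q+r-2}$ and applying $\partial$; for $t=0$ it is zero. This is the usual spectral sequence of a tower of fibrations. Its terms are abelian groups, and
\[
E^2_{-p,q}=H^p(X;\upi_q\otimes R).
\]
These groups vanish for $p>n$, so $d^r=0$ for $r>n$.

It remains to identify the limit. The fibre $\Phi_{>q}$ of $\Phi\to\tau_{\le q}\Phi$ has $q$-connected stalks, and in case (ii) it is a sheaf of complexes. By Theorem \ref{T:spaces}(2) in case (i), and Theorem \ref{T:complexes}(2) in case (ii), $\Phi_{>q}(X)$ is $(q-n)$-connected for $q\ge n$. Hence
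\[
\pi_t\Phi(X)\overset{\cong}{\longrightarrow}\pi_tT_q\qquad(1\le t\le q-n).
\]
So for $t\ge1$ the kernels of the maps $\pi_t\Phi(X)\to\pi_tT_q$ form a finite filtration with successive quotients $E^\infty_{-p,p+t}$, $0\le p\le n$.

In case (i) we now tensor with $\PP$. This is exact, and it commutes with $H^p(X;-)$ because sheaf cohomology of a compact Hausdorff space commutes with filtered colimits.

Finally, a morphism $A\to A'$ over $f$ gives maps $G_A(K)\to G_{A'}(f^{-1}K)$, that is, a map $G_A\to f_*G_{A'}$, and likewise $\lambda G_A\to f_*\lambda G_{A'}$. The functor $f^*$ preserves finite limits, colimits and truncations. We therefore get a map $f^*\Phi\to\Phi'$ and a map of towers $T_q\to T'_q$. The same applies to $G_A^\infty$. This proves naturality, and with it Theorem \ref{T:A}. \qed

\begin{Rem}
For a locally trivial bundle with fibre $B$, the sheaf $\upi_q(A)$ is locally constant with stalk $\pi_q(\GL B)$. It is constant if the structure group acts trivially on this group, for instance if it is path connected, and one then has the coefficients used in \cite{FS}. In general the twisting is needed. The bundle over $S^1$ with fibre $\CC\oplus\CC$ whose monodromy exchanges the summands has $A\cong C(S^1)$ and $\pi_1(\GL A)=\ZZ$, whereas constant coefficients would give $\ZZ^2$.
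\end{Rem}

\section{Comparison Theorems}\label{S:comp}

When the cohomological dimension is infinite we have no convergent spectral sequence to compare, so we appeal to Section 4 directly.

\begin{Thm}\label{T:comp}
Let $G\to G'$ be a map of sheaves of groups on $X$.
\begin{enumerate}
\item If $X$ is a $C$-space and each $G_x\to G'_x$ is a weak equivalence, then so is $G(X)\to G'(X)$.
\item Let $X$ be a $C$-space, or let $\PP=\QQ$ and $X$ be a rational $C$-space. If each $G_x\to G'_x$ induces isomorphisms on $\pi_j\otimes\PP$ for all $j\ge1$, then so does $G(X)\to G'(X)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Let $b\in G'(X)$. The homotopy fibres of $G(K)\to G'(K)$ over $b|_K$ form a sheaf of spaces with contractible stalks. By Theorem \ref{T:spaces}(1), the homotopy fibre of $G(X)\to G'(X)$ over $b$ is contractible.

(2) For a $C$-space, apply (1) to the map $G_\PP\to G'_\PP$ of Proposition \ref{P:loc}. For a rational $C$-space, apply Theorem \ref{T:complexes}(1) to $\lambda G\to\lambda G'$.
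\end{proof}

Theorem \ref{T:B} follows on applying this to $G_A\to G_B$ and to $G_A^\infty\to G_B^\infty$. The second map accounts for $K_j$ with $j\ge2$, and so for all $j$ by Bott periodicity.

\section{Stabilization}\label{S:stab}

\begin{proof}[Proof of Theorem \ref{T:C}]
The fibres of $A$ are Bott-stable exactly when $G_A\to G_A^\infty$ induces isomorphisms on $\pi_j$, $j\ge1$, at each stalk. Theorem \ref{T:comp}(2) with $\PP=\ZZ$ then shows that $A$ is Bott-stable. For $K$-stability, apply Theorem \ref{T:B}(1) to the maps $M_m(A)\to M_{m+1}(A)$. This proves (1). Part (2) is Theorem \ref{T:sid} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:D}]
Condition (1) implies (2) by Theorem \ref{T:B}. It implies (3) by Theorem \ref{T:comp}(2), applied to $G_A\to G_A^\infty$ with $\PP=\QQ$.

Thomsen \cite{Tho} showed that the tensor product of any $C^*$-algebra with an infinite-dimensional simple AF algebra is $K$-stable. So the fibres in (4) are $K$-stable, and (3) implies (4). For the same reason (2) applies to the maps $A\to M_m(A)$ when $A$ is as in (4), so (2) implies (4). That (4) implies (1) is Theorem \ref{T:rat} below.
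\end{proof}

\section{Instability Theorems}\label{S:fail}

\begin{Thm}\label{T:rat}
If $X$ is not a rational $C$-space, then there is a unital continuous field $A$ of $C^*$-algebras over $X$, with fibres of the form $C(Y_x)\otimes M_{3^\infty}$, such that
\[
\pi_1(\GL A)\otimes\QQ\longrightarrow K_2(A)\otimes\QQ
\]
is not onto. If $X$ is metrizable, then $A$ is separable.
\end{Thm}

The first step converts the classes $e(\cU_n)$ into Chern classes of line bundles on a space over $X$, by cutting one hole in a sphere for each member of the cover. Let $\xi$ be the line bundle on $S^2$ whose first Chern class is the orientation class. For a closed set $Y\subset X\times\prod_{n\ge1}S^2$, let $\xi_n$ be the pullback of $\xi$ from the $n$-th sphere, and let $y_n=c_1(\xi_n)\in H^2(Y;\QQ)$. Note that $y_n^2=0$.

\begin{Lem}\label{L:Y}
If $X$ is not a rational $C$-space, then $Y$ can be chosen so that
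\begin{enumerate}
\item the projection $Y\to X$ is open and onto;
\item each $\xi_n$ is trivial on each fibre $Y_x$;
\item $y_1y_2\cdots y_N\ne0$ for all $N$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take covers $\cU_n=(U_i)_{i\in I_n}$ for which no class $e_N$ of \eqref{E:eN} vanishes. If $\cU'$ is a cover obtained by shrinking the members of $\cU$, the inclusion $\cN(\cU')\to\cN(\cU)$ carries $e(\cU')$ to $e(\cU)$. So we may shrink the covers and assume that $U_i=\{\rho_i>0\}$ with $\rho_i\colon X\to[0,1]$ continuous.

For each $n$ choose disjoint closed round discs in $S^2$ of a common small radius $\varepsilon_n$, with centres $z_i$ for $i\in I_n$. Put
\[
Y_n=\{(x,z)\in X\times S^2:\ \dist(z,z_i)\ge\varepsilon_n\rho_i(x)\text{ for all }i\in I_n\}.
\]
Let $Y^{(N)}=Y_1\times_X\dots\times_XY_N$, and let $Y=\varprojlim Y^{(N)}$.

A point of the fibre of $Y_n$ over $x$ can be moved radially into the fibre over $x'$, through a distance at most $\varepsilon_n\max_i|\rho_i(x)-\rho_i(x')|$. So $Y_n\to X$ is an open surjection, and (1) follows. The fibre of $Y_n$ over $x$ is a sphere with one open disc removed for each $i\in I_n$ with $x\in U_i$. There is at least one such $i$, so $\xi$ is trivial on this fibre. This gives (2).

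Let $p\colon X\times S^2\to X$ and $p_n\colon Y_n\to X$ be the projections. The complement of $Y_n$ is homeomorphic over $X$ to $\bigsqcup_{i\in I_n}U_i\times\RR^2$. This gives the top row of the following diagram in the derived category of sheaves on $X$, whose rows are distinguished triangles:
\[
\begin{CD}
\bigoplus_i\QQ_{U_i}[-2]@>>>Rp_*\QQ@>>>Rp_{n*}\QQ\\
@| @VV{\int}V @VV{\psi_n}V\\
\bigoplus_i\QQ_{U_i}[-2]@>{\mathrm{sum}}>>\QQ_X[-2]@>>>\cC(\cU_n)[-2].
\end{CD}
\]
Here $\int$ is integration over $S^2$. The left square commutes when the discs carry the orientation of $S^2$, and $\psi_n$ is any map completing the morphism of triangles. The class $c_1(\xi)$ is a map $\QQ_X[-2]\to Rp_*\QQ$ whose composite with $\int$ is the identity. Hence $\psi_n$ carries $y_n$ to the class of the inclusion $\QQ_X\to\cC(\cU_n)$.

By proper base change and the K\"unneth formula, the cup product identifies $\bigotimes_{n\le N}Rp_{n*}\QQ$ with the derived direct image of $\QQ$ under $Y^{(N)}\to X$. So $\psi_1\otimes\dots\otimes\psi_N$ induces a homomorphism
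\[
H^{2N}(Y^{(N)};\QQ)\longrightarrow\mathbb H^0\big(X;\cC(\cU_1)\otimes\dots\otimes\cC(\cU_N)\big)
\]
that takes $y_1\cdots y_N$ to $e_N\ne0$. If $y_1\cdots y_N$ vanished on $Y$, then by continuity of cohomology it would vanish on $Y^{(N')}$ for some $N'\ge N$. Then $y_1\cdots y_{N'}$ would vanish there too, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rat}]
Take $Y$ from Lemma \ref{L:Y} and write $y=y_1$. Divide $\{2,3,\dots\}$ into consecutive blocks of lengths $m_j=2\cdot3^{j-1}$, $j\ge1$. Let $L_j$ be the tensor product of the $\xi_n$ over the $j$-th block, and let $t_j=c_1(L_j)$. Since $t_j$ is a sum of $m_j$ classes of square zero,
\begin{equation}\label{E:t}
t_j^{m_j+1}=0,\qquad y\,t_1^{m_1}\cdots t_k^{m_k}=m_1!\cdots m_k!\;y_1y_2\cdots y_{3^k}\ne0 .
\end{equation}
Put
\[
E_k=\bigotimes_{j=1}^k\big(L_j^{-1}\oplus1\oplus L_j\big),\qquad A_k=\Gamma(Y,\End E_k),
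\]
and let $A$ be the $C^*$-inductive limit of the $A_k$ under $a\mapsto a\otimes1$. For $a\in A_k$, the norm over $x$ is the maximum of $\|a(\cdot)\|$ on $Y_x$. It is continuous in $x$ because $Y\to X$ is open and closed. So $A$ is a unital continuous field over $X$, separable if $X$ is metrizable. Each $L_j$ is trivial on $Y_x$, so $A_x\cong C(Y_x)\otimes M_{3^\infty}$.

Let $\kappa\in K_0(A)\cong K_2(A)$ be the image of $[\xi_1]\in K_0(C(Y))$. Suppose that $m\kappa$ comes from $\pi_1(\GL A)$ for some $m\ge1$. We shall derive a contradiction.

Both $\pi_1(\GL-)$ and $K_2$ commute with inductive limits of $C^*$-algebras. So for some $k$ there is a loop $u$ of automorphisms of $E=E_k$ that is stably homotopic to the loop
\[
z\longmapsto(z^m\pi+1-\pi)\otimes1_E,
\]
where $\pi$ is a projection over $C(Y)$ with image $\xi_1$. Clutching with $u$ gives a vector bundle $V$ of rank $r=3^k$ on $Y\times S^2$. The stable homotopy shows that
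\[
[V]=[E]+[\xi_1\otimes E\otimes\eta^{m}]-[\xi_1\otimes E]\quad\text{in }K^0(Y\times S^2),
\]
where $\eta$ is a line bundle on the last factor and $s=c_1(\eta)$ generates $H^2(S^2)$.

The bundle $E$ is a sum of line bundles with Chern classes $x_a=\sum_ja_jt_j$, for $a\in\{-1,0,1\}^k$. Since $s^2=0$, the total Chern class of $V$ is
\[
c(V)=\prod_b(1+x_b)\cdot\Big(1+ms\sum_a\frac1{1+x_a+y}\Big).
\]
The part of polynomial degree $r$ in $\prod_b(1+x_b)/(1+w)$ is $\prod_b(x_b-w)$. Using $y^2=0$, we get
\begin{equation}\label{E:chern}
c_{r+1}(V)=ms\sum_a\prod_b(x_b-x_a-y)=-msy\sum_a\prod_{b\ne a}(x_b-x_a).
\end{equation}
The last sum is homogeneous of degree $r-1=m_1+\dots+m_k$ in the $t_j$. By \eqref{E:t}, only the monomial $t_1^{m_1}\cdots t_k^{m_k}$ survives.

We compute its coefficient. Fix $a$, and sort the $b\ne a$ by the last index $j$ at which $b_j\ne a_j$. There are $m_j$ factors of type $j$, and they involve only $t_1,\dots,t_j$. To obtain $t_k^{m_k}$ we must select $t_k$ from every factor of type $k$. We must then select $t_{k-1}$ from every factor of type $k-1$, and so on. The contribution of $a$ is therefore
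\[
\prod_{j=1}^k\Big(\prod_{\beta\in\{-1,0,1\}\setminus\{a_j\}}(\beta-a_j)\Big)^{3^{j-1}}.
\]
The inner product equals $2,-1,2$ for $a_j=-1,0,1$. Summing over $a$ gives
\[
\prod_{j=1}^k\big(2\cdot2^{3^{j-1}}-1\big)\ne0 .
\]
By \eqref{E:t} and \eqref{E:chern}, $c_{r+1}(V)\ne0$. This is impossible, because $V$ has rank $r$.
\end{proof}

\begin{Rem}
For $X=\prod S^2$ one can take $Y$ to be the diagonal. The result is a unital separable continuous field with every fibre isomorphic to $M_{3^\infty}$ that is not even rationally $K$-stable.
\end{Rem}

The integral obstruction need not be visible in rational cohomology, and we detect it in another way.

\begin{Thm}\label{T:sid}
If $X$ is strongly infinite-dimensional, then there is a countably generated Hilbert $C(X)$-module with infinite-dimensional fibres whose algebra of compact operators is not Bott-stable.
\end{Thm}

Such an algebra has continuous trace, spectrum $X$, and fibres $\KK$.

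\begin{proof}
Let $(C_l^-,C_l^+)$, $l\ge1$, be pairs of closed sets as in the definition. Choose $f_l\colon X\to[-1,1]$ with $f_l=\pm1$ on $C^\pm_l$. We use the following fact.

\smallskip\noindent
$(*)$ If $g_1,\dots,g_N\in C(X,\RR)$ satisfy $g_l\le0$ on $C_l^-$ and $g_l\ge0$ on $C_l^+$, then they have a common zero.
\smallskip

\noindent Indeed, for $\varepsilon>0$ the zero set of $g_l+\varepsilon f_l$ is a partition between $C_l^-$ and $C_l^+$. So these functions have a common zero, and we take a cluster point as $\varepsilon\to0$.

Group the functions as $F_0=f_1+if_2\colon X\to\CC$ and $F_n=(f_{3n},f_{3n+1},f_{3n+2})\colon X\to\RR^3$ for $n\ge1$. Let $Z_n$ be the closed set on which some coordinate of $F_n$ equals $\pm1$. Consider the Hopf map
\[
h\colon\CC^2\to\RR^3,\qquad h(a,b)=\big(2\operatorname{Re}a\bar b,\ 2\operatorname{Im}a\bar b,\ |a|^2-|b|^2\big).
\]
The preimage of a closed ray from the origin is a complex line, which depends continuously on the ray. For $n\ge1$ we may thus define a Hilbert $C(X)$-module
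\[
\cH_n=\{v\in C(X,\CC^2):\ h(v(x))\in\RR_{\ge0}\,F_n(x)\text{ for all }x\in Z_n\}.
\]
Extend the projection onto the prescribed line from $Z_n$ to a continuous matrix function on $X$. Its two columns, together with the two basis vectors multiplied by a function with zero set $Z_n$, span every fibre and hence generate $\cH_n$. All the fibres are nonzero.

Put $\cH'=\bigoplus_{n\ge1}\cH_n$ and $\cH=C(X)e_0\oplus\cH'$. Both are countably generated with infinite-dimensional fibres. The algebra $\KK(\cH')$ is a full corner of $\KK(\cH)$, so the inclusion is an isomorphism on $K$-theory \cite{Bro}. If both algebras were Bott-stable, then
\[
\pi_1(\GL\KK(\cH'))\longrightarrow\pi_1(\GL\KK(\cH))
\]
would be onto. It suffices to show that it is not.

Regard the elements of these groups $\GL$ as invertible operators on $\cH$. For $z\in S^1$, let $w(z)$ act as $z$ on $e_0$ and as the identity on $\cH'$. Suppose that $w_t$ is a homotopy with $w_1=w$ and with $w_0$ a loop in $\GL\KK(\cH')$. Then $w_0(z)e_0=e_0$. So the formulas
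\[
\gamma(tz)=w_t(z)e_0\quad(z\in S^1,\ 0\le t\le1),\qquad\gamma(\zeta)=\zeta e_0\quad(|\zeta|\ge1)
\]
define a continuous map $\gamma\colon\CC\to\cH$, all of whose values are nowhere vanishing sections.

Set $v(x)=\gamma(F_0(x))(x)$. Its components $v_0\in C(X)$ and $v_n\in\cH_n$ have no common zero. By compactness, $v_0,\dots,v_N$ already have no common zero for some $N$.

Wherever $f_1$ or $f_2$ equals $\pm1$, we have $|F_0|\ge1$ and so $v_0=F_0$. On $Z_n$, the vector $h(v_n)$ is a non-negative multiple of $F_n$. Hence the $3N+2$ real coordinates of
\[
\big(v_0,\,h(v_1),\dots,h(v_N)\big)
\]
satisfy the hypothesis of $(*)$, and they have a common zero. Since $h^{-1}(0)=\{0\}$, this is a common zero of $v_0,\dots,v_N$, a contradiction.
\end{proof}

\begin{Rem}
There are strongly infinite-dimensional compact metric spaces of finite integral cohomological dimension; see \cite{Dra}. If Theorem \ref{T:A} held with $\PP=\ZZ$ over such a space, then naturality for $A\to M_m(A)$ would make every bundle with $K$-stable fibres Bott-stable, contrary to Theorem \ref{T:sid}. So hypothesis (ii) of Theorem \ref{T:A} has no integral counterpart.
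\end{Rem}

\end{document}
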